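\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}
\def\wtM{\widetilde M}
\def\wtP{\widetilde{\mathcal P}_0}

\begin{document}

\title[Abelian Liv\v{s}ic theorems for sparse sets]
{Abelian Liv\v{s}ic theorems for sparse sets of periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an Anosov flow with a transitive lift to a regular cover, and the
periodic orbits that stay closed in the cover. We ask over how many of them a
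function must integrate to zero in order to be cohomologous to a closed
$1$-form. For $C^\infty$ data, any set with full exponential growth rate is
enough. For H\"older functions, a proportion $T^{-1/2-o(1)}$ of the orbits of
period at most $T$ is enough, and the exponent $1/2$ is optimal. The covering
group is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold and $X^t:M\to M$ is a
transitive Anosov flow, of class at least $C^1$, with generator $X$. We write
$\mathcal P$ for its prime periodic orbits, $\ell(\gamma)$ for the period of
$\gamma\in\mathcal P$, and $\int_\gamma f$ for the integral of $f:M\to\R$ over
one period. Liv\v{s}ic \cite{Liv} proved that a H\"older function with
$\int_\gamma f=0$ for all $\gamma\in\mathcal P$ is a coboundary $L_Xu$, where
$u$ is H\"older and continuously differentiable along the flow. Gogolev and
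Rodriguez Hertz \cite{GRH} call $f$ an \emph{abelian coboundary} if
\[
f=\omega(X)+L_Xu
\]
for such a $u$ and a smooth closed $1$-form $\omega$. They proved that, when
every homology class contains a periodic orbit (the flow is
\emph{homologically full}), this follows from the vanishing of $\int_\gamma f$
on the null-homologous orbits alone.

The hypothesis has since been weakened in two directions. Sharp \cite{Sharp}
showed that a subset of the null-homologous orbits with positive upper density
is enough; Dilsavor and Marshall Reber \cite{DMR} had proved the corresponding
form of the classical theorem. Sharp also replaced the homology cover by any
amenable cover on which the lifted flow is transitive, and Pollicott and Sharp
\cite{PS} removed amenability. These two results on covers require vanishing on
\emph{all} orbits that lift to closed orbits. In a related setting, Cantrell
\cite{Cantrell} showed that a set of closed geodesics whose density decays more
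slowly than $T^{-1/2}$ determines the marked length spectrum of a negatively
curved metric. He asked for a Liv\v{s}ic theorem under a decaying density
hypothesis, and suggested that one should hold for exponentially mixing flows.

We prove such theorems for all transitive covers, with no mixing assumption.
Let $\wtM$ be a regular cover of $M$ with group $G$, possibly trivial, and let
$\wtP\subset\mathcal P$ consist of the orbits that close up in $\wtM$ after one
period. For $I\subset\R$ put
\[
N(T,I)=\#\Big\{\gamma\in\wtP:\ell(\gamma)\le T,\ \int_\gamma f\in I\Big\},
\qquad N(T)=N(T,\R).
\]
When the lifted flow is transitive, $h=\lim_{T\to\infty}T^{-1}\log N(T)$ exists
and is positive (see section \ref{sec:coding}). Our main result is the following.

\begin{theorem}\label{th:smooth}
Let $X^t$ be a $C^\infty$ Anosov flow whose lift to $\wtM$ is transitive, and
suppose that $f\in C^\infty(M,\R)$ is not an abelian coboundary. Then for every
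$\kappa>0$ there are $C,\epsilon>0$ such that
\[
N(T,I)\le Ce^{-\epsilon T}N(T)
\]
for all $T\ge1$ and all intervals $I$ of length at most $e^{-\kappa T}$. In
particular, a $C^\infty$ function with
$\limsup_{T\to\infty}T^{-1}\log N(T,\{0\})=h$ is an abelian coboundary.
\end{theorem}

For H\"older functions the answer is different, and the next two theorems
locate the critical exponent.

\begin{theorem}\label{th:holder}
Let $X^t$ be an Anosov flow whose lift to $\wtM$ is transitive, and suppose that
$f:M\to\R$ is H\"older and is not an abelian coboundary. Then there are
$C,\epsilon>0$ such that, for all $T\ge 1$,
\[
N(T,\{0\})\le CT^{-1/2-\epsilon}N(T).
\]
\end{theorem}

\begin{theorem}\label{th:example}
Let $X^t$ be any transitive Anosov flow and take $\wtM=M$. For every
$\epsilon>0$ there is a H\"older function $f$, not an abelian coboundary, with
\[
\limsup_{T\to\infty}T^{1/2+\epsilon}\,\frac{N(T,\{0\})}{N(T)}=\infty .
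\]
\end{theorem}

\begin{remark}
Theorem \ref{th:holder} contains the abelian Liv\v{s}ic theorems quoted above.
For a homologically full flow, the lift to the homology cover is transitive
\cite{GRH} and $N(T)\sim Ce^{hT}T^{-1-b_1(M)/2}$ \cite{Sharp93}. So positive
upper density in the windows $T<\ell(\gamma)\le T+\Delta$, which is the
hypothesis in \cite{Sharp}, implies $\limsup N(T,\{0\})/N(T)>0$.
We do not determine how much regularity Theorem \ref{th:smooth} needs. It does
not apply directly to marked length spectra, where the relevant function is only
H\"older.
\end{remark}

Theorem \ref{th:smooth} also bounds multiplicities in the length spectrum, in
every dimension.

\begin{corollary}
Let $X^t$ be a $C^\infty$ transitive Anosov flow with topological entropy $h$,
for which $E^s\oplus E^u$ is not integrable. For each $\kappa>0$ there is
$\epsilon>0$ such that
$\#\{\gamma\in\mathcal P:|\ell(\gamma)-T|\le e^{-\kappa T}\}=O(e^{(h-\epsilon)T})$.
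\end{corollary}

\begin{proof}
If $1=\omega(X)+L_Xu$ then $u$ is smooth \cite{LMM}, and $\omega+du$ is a closed
invariant form with kernel $E^s\oplus E^u$. So we may apply Theorem
\ref{th:smooth} to $f=1$ and $\wtM=M$.
\end{proof}

No asymptotic formula for $N(T)$ is available for a general cover, and the
proofs do not use one. For Theorem \ref{th:holder} we modify orbits locally and
use Sperner's theorem, as Erd\H{o}s did for the Littlewood--Offord problem
\cite{Erdos}. For Theorem \ref{th:smooth} we solve the cohomological equation
approximately on a set of nearly full entropy, and place the graph of the
solution near the zero set of an auxiliary polynomial. This step adapts the
polynomial method \cite{BP,GK} and the interpolation on grids in Journ\'e's
lemma \cite{Journe}. A rescaling argument like Yomdin's \cite{Yomdin} then shows
that a canonical $1$-form attached to $f$ is smooth and closed. The closest
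precedent for this part is the theory of templates of Tsujii and Zhang \cite{TZ}
for $3$-dimensional flows, which Leclerc \cite{Leclerc} used to prove
non-concentration of a temporal distance function over area-preserving surface
maps.

Section \ref{sec:coding} sets up the symbolic dynamics and the counting on
covers. Theorems \ref{th:holder}, \ref{th:smooth} and \ref{th:example} are
proved in sections \ref{sec:holder}, \ref{sec:smooth} and \ref{sec:example},
respectively. These three sections can be read independently.

\section{Anosov flows, codings and covers}\label{sec:coding}

The letters $c,C$ denote positive constants that may change from line to line.

We use a Markov family of small rectangles $R_i$ \cite{Bowen,BR,FH}. Each $R_i$
lies in the interior of a smooth transverse disc $S_i$ and is the closure of its
interior there. There are an irreducible subshift of finite type
$\sigma:\Sigma\to\Sigma$, whose transition graph is not a cycle, and H\"older
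maps $r:\Sigma\to(0,\infty)$ and $\pi:\Sigma\to M$, with
$\pi(\sigma x)=X^{r(x)}\pi(x)$ and $\pi\{x:x_0=i\}=R_i$. Every orbit meets
$\pi(\Sigma)$. The \emph{past} $a=(x_j)_{j\le0}$ determines the local weak
unstable leaf of $\pi(x)$, and the \emph{future} $b=(x_j)_{j\ge0}$ determines its
local weak stable leaf. We write $x=ab$, and say that $a$ and $b$ are at the
symbol $x_0$.

Coding is unique except on orbits that meet one of two closed nowhere dense
sets, one forward invariant and one backward invariant. Hence there is a word
$w_*$ with the following property: if a coding of $\gamma\in\mathcal P$ contains
$w_*$, then $\gamma$ is coded by a single periodic $\sigma$-orbit, over which $r$
sums to $\ell(\gamma)$.

Let $f$ be H\"older. Set $f_t=\int_0^tf\circ X^\tau d\tau$,
$F(x)=f_{r(x)}(\pi x)$ and $F^n=\sum_{j=0}^{n-1}F\circ\sigma^j$, and define
$r^n$ in the same way. Fix $\theta\in(0,1)$ such that $r$ and $F$ vary by
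$O(\theta^{2n})$ on each cylinder $[x_{-n},\dots,x_n]$. Define
$H(z,X^tz)=f_t(z)$ and
\[
H(z,z')=\int_0^\infty\big(f(X^tz)-f(X^tz')\big)dt,\qquad
H(z,z')=\int_{-\infty}^0\big(f(X^tz')-f(X^tz)\big)dt,
\]
for $z'$ on the strong stable and the strong unstable leaf of $z$, respectively.
Then $H$ extends to an additive function of pairs of points on a common local
weak leaf. If $x,y\in\Sigma$ have the same future, respectively the same past,
then
\begin{equation}\label{eq:H}
H(\pi x,\pi y)=\sum_{j\ge0}\big(F(\sigma^jx)-F(\sigma^jy)\big),\quad
\text{resp.}\quad \sum_{j<0}\big(F(\sigma^jy)-F(\sigma^jx)\big).
\end{equation}

Lifting the rectangles to $\wtM$ gives a $G$-cover $\mathcal G$ of the
transition graph. From now on the lifted flow is transitive, so $\mathcal G$ is
strongly connected \cite[Lemma 7.3]{DS}. There are finitely many edges modulo
$G$. Therefore
\begin{equation}\label{eq:return}
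\text{for each edge $v\to v'$ of $\mathcal G$ there is a path from $v'$ to $v$
of length at most $C$.}
\end{equation}
We identify a path in $\mathcal G$ from a given vertex with its projection, a
word, and write $|w|$ for its number of edges.

Fix any symbol $i_0$ and a vertex $o$ above it. A loop at $i_0$ is
\emph{trivial} if it lifts to a loop at $o$. Let $\cL$ be the set of non-empty
trivial loops. By \eqref{eq:return}, every word of length $k$ occurs in an
element of $\cL$ of length $O(k)$, which may be taken to begin (or end) with the
word if the word begins (or ends) at $i_0$.

For a loop $w$, let $r(w)$ and $F(w)$ be the sums of $r$ and $F$ over one
repetition of $w$ in the periodic sequence that it defines. For other paths put
$r(w)=r^{|w|}(x)$, for some $x$ beginning with $w$. Then
$r(ww')=r(w)+r(w')+O(1)$. By H\"older continuity, if a subword of a loop is
replaced by another with the same endpoints, then the change in $(r,F)$ is
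determined up to $O(\theta^K)$ by the two subwords and the $K$ symbols on each
side.

Put $\cL(T)=\{w\in\cL:r(w)\le T\}$, $Z(T)=\#\cL(T)$ and
$Z(T,I)=\#\{w\in\cL(T):F(w)\in I\}$. At least $Z(T)/CT$ loops of $\cL(T)$ have a
common length, and concatenating them gives $Z(m(T+C))\ge(Z(T)/CT)^m$. Hence
$h=\lim T^{-1}\log Z(T)$ exists. It is positive, since $\cL$ contains two loops
of equal length. Lemma \ref{lem:orbits} below shows that this is the $h$ of the
introduction. A family depending on $T$ is \emph{negligible} if it has
$O(e^{(h-\epsilon)T})$ elements for some $\epsilon>0$.

A probability measure $\nu$ on the futures at a symbol is \emph{$p$-elliptic at
depth $j$} if $\nu[we]\ge p\,\nu[w]$ for every word $w$ of length $j$ and every
edge $e$ that can follow it. The definition for pasts is the same. For vertices
$v,v'$ and $s\in(h,h+1]$, the sum
\[
\Gamma_s(v,v')=\sum_{w:v\to v'}e^{-sr(w)}
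\]
is finite; we include the empty path when $v=v'$. Choose $w:v\to v'$ with
probability $e^{-sr(w)}/\Gamma_s(v,v')$ and continue it by simple random walk.
This defines a measure $\nu^+_{v,v'}$ on futures. Reading $w$ backwards from
$v'$ defines a measure $\nu^-_{v,v'}$ on pasts in the same way.

\begin{lemma}\label{lem:elliptic}
The measures $\nu^\pm_{v,v'}$ are $p$-elliptic at all depths, with $p>0$
independent of $s$, $v$ and $v'$.
\end{lemma}

\begin{proof}
The paths to $v'$ that begin with $w:v\to v_1$ have total weight comparable to
$e^{-sr(w)}\Gamma_s(v_1,v')$. If $e$ is an edge $v_1\to v_2$, then
$\Gamma_s(v_2,v')\ge c\,\Gamma_s(v_1,v')$ by \eqref{eq:return}. So a definite
fraction of this weight continues along $e$. The rest of $\nu^+_{v,v'}[w]$ comes
from paths shorter than $w$, for which the next edge is chosen uniformly. The
proof for pasts is symmetric.
\end{proof}

Part (a) of the next lemma is a pattern theorem in the sense of Kesten
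\cite{Kesten}. Huss, Sava and Woess \cite{HSW} prove a closely related statement
for forbidden words, also by means of a Markov chain.

\begin{lemma}\label{lem:pattern}
\emph{(a)} For each word $u$ there is $\eta>0$ such that, for all $v,v'$, the
paths $w:v\to v'$ with $r(w)\le T$ and fewer than $\eta|w|$ occurrences of $u$
are negligible.

\emph{(b)} The proper powers in $\cL(T)$ are negligible.

\emph{(c)} $Z(T+1)\le CZ(T)$ for all large $T$.
\end{lemma}

\begin{proof}
Under a $p$-elliptic measure, $u$ occurs in each block of a suitable fixed
length with conditional probability bounded below. So, for small $\eta$, the
words of length $n$ in (a) have probability $O(e^{-cn})$. The same holds in (b).
Indeed, once the period is chosen, the first half of a proper power determines
the second half, and a prescribed continuation has exponentially small
probability because the graph is not a cycle. The constant $c$ does not depend
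on $s$. By Lemma \ref{lem:elliptic}, the sum of $e^{-(s-c')r(w)}$ over either
family converges, where $c'=c/(2\max r)$. Taking $s<h+c'$ proves (a) and (b).

For (c), fix $u\in\cL$ so long that deleting it from a loop lowers $r$ by at
least $1$. By (a), at least half of the loops in $\cL(T+1)$ contain $cT$ or more
occurrences of $u$. Deleting one occurrence gives a loop in $\cL(T)$, and each
loop is obtained in $O(T)$ ways.
\end{proof}

\begin{lemma}\label{lem:orbits}
There are $C,\epsilon>0$ such that, for all $I\subset\R$ and $T\ge1$,
\[
N(T,I)\le \frac CT Z(T,I)+Ce^{(h-\epsilon)T},\qquad
Z(T,I)\le CT\,N(T,I)+Ce^{(h-\epsilon)T}.
\]
In particular, $Z(T)\asymp TN(T)$ for large $T$.
\end{lemma}

\begin{proof}
Call $\gamma\in\wtP$ \emph{good} if $T/2<\ell(\gamma)\le T$ and its coding
contains $w_*$ and visits $i_0$ with frequency at least $\eta$, where $\eta$ is
small. A good orbit corresponds to between $cT$ and $CT$ loops, all with
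$r(w)=\ell(\gamma)$ and $F(w)=\int_\gamma f$. By Lemma \ref{lem:pattern}, the
other loops in $\cL(T)$ are negligible.

It remains to show that the other orbits are negligible. Choose a coding $x$ of
such an orbit $\gamma$, and $n$ with $r^n(x)\le\ell(\gamma)<r^{n+1}(x)$. Lift
$x_0\cdots x_n$ from a fixed vertex above $x_0$. Since $\gamma$ closes up in
$\wtM$, the lift ends in a fixed finite set of vertices.

Each word arises from boundedly many orbits. To see this, specify in addition a
large fixed number of symbols on each side, and the value of $\ell(\gamma)$ to
within a small constant. Two orbits with the same data have almost the same
period and stay close for a whole period, so they coincide by expansivity.
Finally, the word has $r\le T/2+C$, or omits $w_*$, or visits $i_0$ rarely.
Lemma \ref{lem:pattern}(a) completes the proof.
\end{proof}

\section{H\"older functions}\label{sec:holder}

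In this section $f$ is H\"older and is not an abelian coboundary. For pasts
$a,a'$ and futures $b,b'$ at the same symbol, put
\begin{equation}\label{eq:Delta}
\Delta(a,a';b,b')=\sum_{j\in\Z}\big(F(\sigma^j(ab))-F(\sigma^j(ab'))
-F(\sigma^j(a'b))+F(\sigma^j(a'b'))\big).
\end{equation}
This is the temporal distance function of $f$. The following lemma is the only
place where we use that the dynamics lives on a manifold. For the role of the
range of $\Delta$, compare \cite{Dolgopyat}; for the last step of the proof,
compare \cite{KK,GRH}.

\begin{lemma}\label{lem:range}
There are pasts $a,a'$ and a future $b_0$, all at one symbol, such that the range
of $b\mapsto\Delta(a,a';b_0,b)$ has positive Lebesgue measure.
\end{lemma}

\begin{proof}
Suppose that all these ranges are null. Parametrize the orbit segments in a
small flow box $V$ by a product of discs $A\times B$, so that the sets
$\{a\}\times B$ are weak unstable plaques and the sets $A\times\{b\}$ are weak
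stable plaques. Define $\Delta(a,a';b,b')$ to be the sum of $H$ around the
quadrilateral $(a,b),(a',b),(a',b'),(a,b')$. This does not depend on where the
corners are placed on their orbit segments. It is continuous, and additive in
each pair of variables. By \eqref{eq:H}, it agrees with \eqref{eq:Delta} inside
a rectangle.

Sliding the nearby rectangles along the flow, we cover $A\times B$ by finitely
many product sets $A_j\times B_j$. Suppose that $a$ and $a'$ belong to exactly
the same sets $A_j$. The corresponding sets $B_j$ cover $B$, and
$b\mapsto\Delta(a,a';b_0,b)$ sends each of them to a null set. The image of $B$
is an interval containing $0$, so it equals $\{0\}$. It follows that
$a\mapsto\Delta(a_0,a;b_0,b)$ takes finitely many values. As $A$ is connected,
$\Delta$ vanishes identically.

Hence there is a function $u_V$ on $V$ with $u_V(z')-u_V(z)=H(z,z')$ along both
families of plaques. The differences $u_V-u_{V'}$ are locally constant. Take a
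smooth partition of unity $\{\rho_V\}$ subordinate to such boxes and put
$u=\sum\rho_Vu_V$. The functions $u_V-u$ are smooth, and their differentials fit
together to give a closed form $\omega$ with $f=\omega(X)+L_Xu$. By
Liv\v{s}ic's theorem we may take $u$ to be H\"older. This is a contradiction.
\end{proof}

We take $i_0$ to be the symbol given by this lemma.

\begin{lemma}\label{lem:marker}
Given distinct $u_0,\dots,u_q\in\cL$ of length at most $k$, there are loops
$y,y'$ at $i_0$, of length $O(k)$, with the following property. In any word, two
occurrences of the words $w_j=yu_jy'$ either coincide or share no edge.
\end{lemma}

\begin{proof}
Loops at $i_0$ factor uniquely into first return loops, which we regard as
letters. Choose letters $\mathsf a\ne\mathsf b$, put $K=k+3$, and let
$w_j=\mathsf a^K\mathsf b\,u_j\,\mathsf a\mathsf b^K$. In $w_j$, the block
$\mathsf a^K$ occurs only as a prefix and $\mathsf b^K$ only as a suffix. Since
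$w_j$ ends with $\mathsf b$, the first fact prevents an occurrence from starting
strictly inside another. The second fact shows that occurrences with the same
starting point coincide.
\end{proof}

Thus replacing an occurrence of $w_j$ by $w_l$ keeps a loop in $\cL$, and neither
creates nor destroys any other occurrence.

\begin{proposition}\label{prop:coarse}
If the vectors $(r(w),F(w))$, $w\in\cL$, span $\R^2$, then
\[
Z(T,[-1,1])=O\big((\log T)^{3/2}T^{-1/2}Z(T)\big).
\]
\end{proposition}

\begin{proof}
Choose $p,q\in\cL$ whose vectors $v_1,v_2$ are independent. Apply Lemma
\ref{lem:marker} to $u_0=p^Jq^J$, $u_1=p^{J+1}q^J$ and $u_2=p^{J+1}q^{J+1}$. If
$J$ is a large constant then, in any loop, replacing $w_0$ by $w_1$ changes
$(r,F)$ by a vector as close to $v_1$ as we wish. Replacing $w_1$ by $w_2$
changes it by a vector close to $v_2$.

Number the occurrences of $w_0,w_1,w_2$ in a loop from left to right. Let
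$K=\lceil C\log T\rceil$ and fix a residue $\rho$ modulo $K$. Call an occurrence
a \emph{slot} if its number is at least $K$ and is congruent to $\rho$. Changing
the contents of slots partitions $\cL$ into classes, each a copy of
$\{0,1,2\}^m$ for some $m$. The slots are at least $K-1$ symbols apart, also
cyclically. So, if $C$ is large, on a class meeting $\cL(T)$ we have
\[
(r,F)=\text{const}+\sum_{i=1}^mY_i(\xi_i)+O(1),\qquad \xi\in\{0,1,2\}^m,
\]
where $Y_i(0)=0$, $Y_i(1)$ is close to $v_1$, and $Y_i(2)$ is close to $v_1+v_2$.
Here $m=O(T/K)$. By Lemma \ref{lem:pattern}(a), all but a negligible set of loops
in $\cL(T)$ have, for some $\rho$, at least $cT/K$ slots filled by $w_1$.

Fix $\rho$, an integer $t$, and a class containing such a loop $w$ with
$|r(w)-t|\le1$. Let $S$ be the first coordinate of $\sum Y_i(\xi_i)$. Give the
class the probability measure proportional to $e^{-sS}$, with $s\in\R$ chosen so
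that $\mathbb ES=S(w)$. The first coordinates of $Y_i(0),Y_i(1),Y_i(2)$ increase
by definite amounts, so $S(w)$ is at least $cm$ away from both extreme values of
$S$. Hence $|s|\le C$. The $\xi_i$ are thus independent, and each takes every
value with probability at least $c$.

The Berry--Esseen theorem \cite[XVI.5]{Feller} gives
$\mathbb P(|r-t|\le C)\ge cm^{-1/2}$, for a large constant $C$. Since $v_1,v_2$
are independent, $|\mathbb Ee^{\sqrt{-1}\,\zeta\cdot Y_i}|\le e^{-c|\zeta|^2}$
for $|\zeta|\le c$. Esseen's inequality \cite[Lemma 7.17]{TV} bounds the
probability of a unit ball by a constant times the integral of the modulus of
the characteristic function over $|\zeta|\le c$. Therefore
$\mathbb P(|r-t|\le1,\,|F|\le1)=O(1/m)$. On $\{|r-t|\le C\}$ all points have
comparable probability. So, within the class,
\[
\#\{|r-t|\le1,\ |F|\le1\}\le C(K/T)^{1/2}\,\#\{|r-t|\le C\}.
\]
Sum over classes, over $t\le T+1$ and over the $K$ residues, and apply Lemma
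\ref{lem:pattern}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Let $k=\lfloor\delta\log T\rfloor$, where $\delta>0$ will be small. The constants
in the terms $O(k)$ and $Ck$ below do not depend on $\delta$. There are at most
$e^{Ck}$ cylinders of length $k$. By Lemma \ref{lem:range}, one of them contains
futures $b,b'$ such that $\Delta=\Delta(a,a';b,b')$ satisfies
$|\Delta|\ge e^{-Ck}$. Since $b$ and $b'$ agree to depth $k$, both $\Delta$ and
the corresponding sum for $r$ are $O(\theta^k)$.

Let $K$ be a large constant multiple of $k$, so that $\theta^K=o(|\Delta|)$.
Choose $A,A',B,B',D\in\cL$, with lengths between $K$ and $O(k)$, such that $A,A'$
end with the last $K$ edges of $a,a'$ and $B,B'$ begin with the first $K$ edges
of $b,b'$. Apply Lemma \ref{lem:marker} to
\[
u_0=DAB'DA'BD,\qquad u_1=DABDA'B'D.
\]
These words consist of the same blocks. They also have the same junctions,
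except that $AB'$ and $A'B$ are exchanged for $AB$ and $A'B'$. So, in any loop,
replacing $w_0$ by $w_1$ changes $F$ by $\Delta+O(\theta^K)$. This change is
non-zero, has a fixed sign, and is $O(\theta^k)$. The change in $r$ is also
$O(\theta^k)$.

In particular, $F$ does not vanish identically on $\cL$. If the hypothesis of
Proposition \ref{prop:coarse} fails, then $F$ is a non-zero multiple of $r$ on
$\cL$, so $Z(T,\{0\})=0$ and Lemma \ref{lem:orbits} finishes the proof. We may
therefore assume that it holds.

Put $m=\lfloor\theta^{-k/2}\rfloor$, and take $\delta$ so small that
$m\le T^{1/4}$. Consider the loops with at least $m$ occurrences of $w_0$ or
$w_1$. Varying the first $m$ occurrences partitions them into copies of
$\{0,1\}^m$. On each copy $F$ is strictly monotone for the product order, so its
zero set is an antichain. By Sperner's theorem, this is a fraction $O(m^{-1/2})$
of the copy. For large $T$, a copy that meets $\{r\le T,\ F=0\}$ is contained in
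$\{r\le T+1,\ |F|\le1\}$. So these loops contribute
$O(m^{-1/2}Z(T+1,[-1,1]))$ to $Z(T,\{0\})$.

Now consider the loops in $\cL(T)$ with fewer than $m$ occurrences. Apart from a
negligible set, each visits $i_0$ at least $cT$ times. At any one visit, insert a
fixed trivial loop of length $O(k)$ that begins with $w_0$. The result lies in
$\cL(T+Ck)$. It has $O(m+k)$ occurrences of $w_0$, so it is obtained in $O(m+k)$
ways. By Lemma \ref{lem:pattern}(c), the number of these loops is
\[
O\big((m+k)T^{-1}e^{Ck}Z(T)\big)=O\big(T^{-2/3}Z(T)\big),
\]
provided $\delta$ is small.

Finally, $m$ grows like a positive power of $T$. Proposition \ref{prop:coarse}
therefore gives $Z(T,\{0\})=O(T^{-1/2-\epsilon}Z(T))$ for some $\epsilon>0$, and
the theorem follows from Lemma \ref{lem:orbits}.
\end{proof}

\section{Smooth functions}\label{sec:smooth}

Now $X$ and $f$ are $C^\infty$. Define a continuous $1$-form $\alpha$ by
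$\alpha(X)=f$ and
\[
\alpha(v)=-\int_0^\infty df(DX^tv)\,dt\quad(v\in E^s),\qquad
\alpha(v)=\int_{-\infty}^0df(DX^tv)\,dt\quad(v\in E^u).
\]
Then
\begin{equation}\label{eq:alpha}
(X^t)^*\alpha=\alpha+df_t .
\end{equation}
On each local weak leaf, $H(z,\cdot)$ is smooth with uniform bounds, and its
differential is the restriction of $\alpha$ to the tangent space of the leaf.
We shall assume that the estimate in Theorem \ref{th:smooth} fails for some
$\kappa$, and prove that $\alpha$ is smooth and closed. Since $f=\alpha(X)$, this
will prove the theorem.

\subsection{Estimates on unstable leaves}
Use a smooth adapted metric, and let $W^u(z)$, $W^s(z)$ be the local strong
leaves of a small fixed radius. We take the rectangles to be much smaller than
this radius. The leaves, parametrized by their exponential maps, vary
continuously in the $C^\infty$ topology. For a function $\phi$ on $W^u(z)$, or a
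section of $T^*M$ over $W^u(z)$, let $\|\phi\|_k$ be its $C^k$ norm and let
$|\phi|_{k-1}$ be the norm of its $(k-1)$-jet at the centre $z$.

Given $x\in\Sigma$, write $z_j=\pi(\sigma^jx)$, $t_j=r^j(x)$ and
\[
g_j=X^{-t_j}:W^u(z_j)\to W^u(z_0),\qquad
\cA_j\beta=(X^{-t_j})^*(\beta+df_{t_j}).
\]
Thus $\cA_j$ takes sections over $W^u(z_0)$ to sections over $W^u(z_j)$. By
\eqref{eq:alpha},
\begin{equation}\label{eq:affine}
\cA_j\beta-\alpha=(X^{-t_j})^*(\beta-\alpha).
\end{equation}

There are constants $0<\lambda<\Lambda$, \emph{independent of $k$}, with the
following properties, and their analogues for the reversed flow.
\begin{itemize}
\item $\|DX^{\pm t_j}\|=O(e^{\Lambda j})$, and $\pi[x_{-j},\dots,x_j]$ has
diameter $O(e^{-\lambda j})$.
\item The derivatives of $g_j$ of orders $1,\dots,k$ are at most
$C_ke^{-\lambda j}$.
\item Along $W^u(z_j)$, the $C^k$ norms of $DX^{-t_j}$ and of
$(X^{-t_j})^*df_{t_j}=\int_0^{t_j}(X^{-t})^*df\,dt$ are at most
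$C_ke^{\Lambda j}$.
\end{itemize}
The second property is the usual estimate for a composition of uniformly smooth
contractions. For the third, $DX^{-t_j}$ is a product of $j$ matrices with
bounded $C^k$ norms along the leaf, and Leibniz's rule costs only a factor
$C_kj^k$.

By Taylor's theorem, on the image of $g_j$ the derivatives of $\phi$ of order
$l\le k$ are $O(|\phi|_{k-1}+e^{-\lambda j(k-l)}\|\phi\|_k)$. In the chain rule,
such a derivative is multiplied by $l$ derivatives of $g_j$. Hence
\begin{align}
\|\phi\circ g_j\|_k&\le C_k\big(e^{-\lambda kj}\|\phi\|_k+|\phi|_{k-1}\big),
\label{eq:zoomf}\\
\|\cA_j\beta\|_k&\le C_ke^{\Lambda j}
\big(e^{-\lambda kj}\|\beta\|_k+|\beta|_{k-1}+1\big).\label{eq:zoomb}
\end{align}

If $y$ has the same past as $x$, let $\pi_x(y)$ be the point where the local
orbit of $\pi(y)$ crosses $W^u(\pi x)$. Let $U(x)$ be the set of all these
points. It is one factor in the product structure of $R_{x_0}$, so it is the
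closure of its interior in the leaf. Call $B\subset U(x)$ \emph{$J$-dense} if,
for every word of length $J$ starting at $x_0$, it contains a point $\pi_x(y)$
such that the future of $y$ begins with that word.

\begin{lemma}\label{lem:jet}
Given $k\ge1$ and $\epsilon>0$, there are $J$ and $C$ such that
\[
|\phi|_{k-1}\le\epsilon\|\phi\|_k+C\sup_B|\phi|
\]
for every $x$, every $J$-dense $B\subset U(x)$, and every $C^k$ function or
section $\phi$ on $W^u(\pi x)$.
\end{lemma}

\begin{proof}
Otherwise there are $x^{(n)}$, $n$-dense sets $B_n$, and $\phi_n$ with
$\|\phi_n\|_k=1$, $|\phi_n|_{k-1}>\epsilon$ and $\sup_{B_n}|\phi_n|\to0$. Along
a subsequence, $x^{(n)}\to x$ and $\phi_n\to\phi$ in $C^{k-1}$. The limit
vanishes on $U(x)$ and has a non-zero $(k-1)$-jet at $\pi(x)$. This is
impossible, because $\pi(x)$ is in the closure of the interior of $U(x)$.
\end{proof}

\subsection{An approximate solution on a large set}
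Below, $n$ tends to infinity along a sequence, and we pass to subsequences
freely.

\begin{lemma}\label{lem:data}
There are $p>0$, a symbol $i$ and, for each $n$ in a sequence, the following
objects.
\begin{enumerate}
\item[(i)] Finitely supported probability measures $\nu^-_n,\nu^+_n$ on the
pasts and futures at $i$, which are $p$-elliptic at depths from $n$ to $5n$. We
write $\nu_n=\nu_n^-\times\nu_n^+$.
\item[(ii)] A set $\Omega^0_n\subset\operatorname{supp}\nu_n$, contained in one
cylinder $[x_{-n},\dots,x_n]$, with $\nu_n(\Omega_n^0)\ge e^{-o(n)}$.
\item[(iii)] A function $u_n:\Omega_n^0\to[0,1]$ such that
\[
|u_n(y)-u_n(x)-H(\pi x,\pi y)|\le\delta_n
\]
whenever $x,y\in\Omega^0_n$ have the same past or the same future. Here
$\delta_n=O(e^{-An})$ for every $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By assumption and Lemma \ref{lem:orbits}, there are $T\to\infty$ and intervals
$I$ of length at most $e^{-\kappa T}$ with $Z(T,I)\ge e^{(h-o(1))T}$. We may
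restrict to loops of one length $l$, and then $l\asymp T$. Put
$m=\lfloor l/3\rfloor$ and cut each loop as $abw'$, with $a:o\to v$,
$b:v\to v'$, $w':v'\to o$ and $|a|=|b|=m$. For given $v$ and $w'$, let
$\Omega_{v,w'}$ be the union of the cylinders $\{x:x_{-m}\cdots x_m=ab\}$ that
arise. For fixed $s\in(h,h+1]$, the sum of $e^{-sr}$ over our loops is at least
$e^{-(s-h+o(1))T}$. It is also at most
\[
C\sum_{v,w'}\Gamma_s(o,v)\,\Gamma_s(v,v')\,e^{-sr(w')}\,
(\nu^-_{o,v}\times\nu^+_{v,v'})(\Omega_{v,w'}).
\]
The coefficients here have a finite sum, because
\[
\sum_{v,w'}\Gamma_s(o,v)\,\Gamma_s(v,v')\,e^{-sr(w')}
\le C+C\sum_{w\in\cL}(|w|+1)^2e^{-sr(w)}<\infty .
\]
Letting $s$ decrease to $h$ slowly, we find $v,w'$ for which
$\Omega=\Omega_{v,w'}$ has measure $e^{-o(m)}$. Move the mass of each past or
future cylinder of length $m$ to one of its points, and keep only the
corresponding points of $\Omega$. The measures are now finitely supported. By
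Lemma \ref{lem:elliptic}, they are $p$-elliptic at depths below $m$.

For $x\in\Omega$ with central word $ab$, H\"older continuity gives
\[
F(abw')=F_-(a)+\sum_{-m/2\le j<m/2}F(\sigma^jx)+F_+(b)+O(\theta^m),
\]
for functions $F_\pm=O(m)$ that depend on the fixed word $w'$. Put
\[
u(x)=F_-(a)+\sum_{-m/2\le j<0}F(\sigma^jx).
\]
Since $F(abw')\in I$, we also have
\[
u(x)=\text{const}-F_+(b)-\sum_{0\le j<m/2}F(\sigma^jx)+O(e^{-cm}).
\]
By \eqref{eq:H}, the first formula gives the estimate in (iii) for points with
the same past, and the second gives it for points with the same future. The
error is $O(e^{-cm})$.

Restricting $u$ to a suitable unit interval costs a factor $O(m)$ in measure,
and we translate this interval to $[0,1]$. Choose $n=o(m)$ so that the remaining
set has measure $e^{-o(n)}$. Finally, condition on a cylinder
$[x_{-n},\dots,x_n]$ in which this set has at least its average density.
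\end{proof}

Call a sequence of sets $\Omega_n\subset\Omega^0_n$ \emph{large} if
$\nu_n(\Omega_n)\ge e^{-o(n)}$. For $x\in\Omega_n$ and $j\ge0$, put
\[
B_j=\{\pi_{\sigma^jx}(\sigma^jy):y\in\Omega_n,\ y_l=x_l\text{ for all }l\le j\}
\subset U(\sigma^jx).
\]
Let $J_n\to\infty$. We call $j$ \emph{rich} for $x$ if every admissible
continuation of $(x_l)_{l\le j}$ by $J_n$ symbols is realized by an element of
$\Omega_n$. In that case $B_j$ is $J_n$-dense.

\begin{lemma}\label{lem:rich}
If $\Omega_n$ is large, then there are $J_n\to\infty$ and a large subset
$\Omega_n'\subset\Omega_n$ such that, uniformly for $x\in\Omega'_n$, all but
$o(n)$ of the integers $j\in[n,4n]$ are rich. The same holds with the roles of
past and future exchanged.
\end{lemma}

\begin{proof}
First fix $J_n=J$ and $\eta>0$. Fix a past $a$, and reveal a $\nu_n^+$-random
future $J$ symbols at a time, starting from one of the depths
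$n,\dots,n+J-1$. Whenever the current depth is not rich, with conditional
probability at least $p^J$ the next $J$ symbols are incompatible with
$ab\in\Omega_n$. So the points of $\Omega_n$ with at least $\eta n$ depths that
are not rich have measure at most $J(1-p^J)^{\eta n/J}$, which is
$o(\nu_n(\Omega_n))$. The same argument applies to pasts. Now let $J\to\infty$
and $\eta\to0$ slowly.
\end{proof}

The next lemma says that smallness on a large set implies smallness in $C^k$
after rescaling, with no loss in the exponent.

\begin{lemma}\label{lem:zoom}
Let $\Omega_n$ be large, let $x=x^{(n)}\in\Omega'_n$, and let $q\in\{1,3\}$ and
$A,\epsilon_n>0$. Let $\phi=\phi^{(n)}$ be a smooth function or section on the
image of $g_{qn}$. For $qn\le j\le(q+1)n$, put $\phi_j=\phi\circ g_j$ for a
function and $\phi_j=\cA_j\phi$ for a section; in the second case assume that
$\epsilon_n=1$. Suppose that
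\[
\max_j\,\sup_{B_j}|\phi_j|=O(\epsilon_n),\qquad
\|\phi_{qn}\|_k=O(e^{An}\epsilon_n)\ \text{ for every }k.
\]
Then, for every $k$ and all large $n$, there is a rich $j$ in this range with
$\|\phi_j\|_k=O(\epsilon_n)$.
\end{lemma}

\begin{proof}
We may assume that $\lambda k>\Lambda+A+2$. Choose $J$ with
$4C_ke^{(\Lambda-\lambda k)J}\le e^{-(A+1)J}$, and put
$M_j=\|\phi_j\|_k+\epsilon_n$. By \eqref{eq:zoomf} and \eqref{eq:zoomb},
$M_{j+J}\le CM_j$ for all $j$. If $j$ is rich and $n$ is large, then Lemma
\ref{lem:jet} with $\epsilon=e^{-\lambda kJ}$ improves this to
\[
M_{j+J}\le\tfrac12e^{-(A+1)J}M_j+C\epsilon_n .
\]
Suppose that $M_j\ge2Ce^{(A+1)J}\epsilon_n$ at every rich $j$. Then
$M_{j+J}\le e^{-(A+1)J}M_j$ at every rich $j$. Iterating from $j=qn$, we reach
an index with $M_j\le e^{-n+o(n)}\epsilon_n$. This contradicts
$M_j\ge\epsilon_n$.
\end{proof}

We will mostly use the following consequence, obtained from the case $q=1$ and
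\eqref{eq:zoomf}. Let $x\in\Omega_n'$ and $\epsilon_n\ge e^{-An}$. Suppose that
the functions $\phi^{(n)}$ are bounded in every $C^k$ norm on a fixed
neighbourhood of $z_0$ in its leaf, and are $O(\epsilon_n)$ at the points
$\pi_x(y)$, $y\in\Omega_n$. Then
\begin{equation}\label{eq:prop}
\|\phi\circ g_{2n}\|_k=O(\epsilon_n)\ \text{ for every }k,\qquad
|d\phi(z_0)|=O(e^{2\Lambda n}\epsilon_n).
\end{equation}
The bounds are uniform in $x\in\Omega'_n$, and the same holds on stable leaves.

\subsection{An auxiliary polynomial}
On $M\times\R$, with second coordinate $\xi$, consider the flow
$\widehat X^t(z,\xi)=(X^tz,\xi+f_t(z))$. By \eqref{eq:alpha}, it preserves the
form $\vartheta=d\xi-\alpha$. The \emph{lifted} strong leaves through $(z,\xi)$
are the graphs of $\xi+H(z,\cdot)$ over $W^u(z)$ and $W^s(z)$. They are uniformly
smooth and tangent to $\ker\vartheta$. For $x\in\Omega^0_n$ put
$\hat x=(\pi x,u_n(x))$. Lemma \ref{lem:data}(iii) can be restated as follows.
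\begin{itemize}
\item[$(*)$] If $x,y\in\Omega_n^0$ have the same past, then the point above
$\pi_x(y)$ on the lifted unstable leaf of $\hat x$ is obtained from $\hat y$ by
flowing for a short time and changing $\xi$ by at most $\delta_n$. The same
holds for futures and stable leaves.
\end{itemize}

Let $d_s=\dim E^s$, $d_u=\dim E^u$ and $d=d_s+d_u$, and identify $S_i$ with a disc
in $\R^d$. Near $R_i\times\R$ define
\[
\chi(X^tz,\xi)=(z,\xi-f_t(z))\in\R^{d+1}\qquad(z\in S_i,\ |t|\text{ small}).
\]
This is a smooth submersion that is constant on local orbits of $\widehat X$.

\begin{lemma}\label{lem:poly}
For every $L>0$ there are $A>0$, a large set $\Omega_n^1$, numbers
$e^{-An}\le\mu_n\le C$, and polynomials $Q_n$ of bounded degree with bounded
coefficients, such that $P=Q_n\circ\chi$ satisfies
\[
|P(\hat x)|=O(\mu_ne^{-Ln}),\qquad|dP(\hat x)|\asymp\mu_n
\qquad(x\in\Omega^1_n).
\]
\end{lemma}

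\begin{proof}
Put $K=\lceil(D+2)L/\lambda\rceil$, where $D$ is so large that
$K^d<\binom{D+d+1}{d+1}$. Let $q\le K^{d_s}$ be the dimension of the space
$\mathcal V$ of polynomials of degree less than $K$ in $d_s$ variables. For each
future $b$ that occurs in $\Omega_n^0$, fix a point $x_b\in\Omega^0_n$ with this
future.

Choose pasts $a_0,\dots,a_q$ and a future $b$ independently, with laws
$\nu_n^\mp$. By Jensen's inequality, all the points $a_lb$ lie in $\Omega_n^0$
with probability at least $\nu_n(\Omega_n^0)^{q+1}$. When they do, their orbits
cross $W^s(\pi x_b)$ at points with coordinates $\zeta_0,\dots,\zeta_q\in\R^{d_s}$
of size $O(e^{-\lambda n})$. Evaluation at these $q+1$ points gives linearly
dependent functionals on $\mathcal V$. So one of the functionals is a combination
of the others with coefficients in $[-1,1]$. By symmetry, with probability at
least $\nu_n(\Omega_n^0)^{q+1}/(q+1)$, all the $a_lb$ lie in $\Omega_n^0$ and
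evaluation at $\zeta_0$ is such a combination. We can therefore fix
$a_1,\dots,a_q$ so that this happens for all $a_0b$ in a large set $\Omega_n$.

For $1\le l\le q$, choose $y^l\in\Omega^0_n$ with past $a_l$. We require that
$Q\circ\chi$, restricted to the lifted unstable leaf of $\hat y^l$, has zero
$(K-1)$-jet at $\hat y^l$. In total this imposes at most $qK^{d_u}\le K^d$ linear
conditions on $Q$. So there is a solution $Q$ of degree at most $D$ whose largest
coefficient has modulus $1$.

Let $a_0b\in\Omega_n$. By Taylor's theorem and $(*)$, $Q\circ\chi$ is
$O(e^{-\lambda Kn})$ at $\widehat{a_lb}$ for $1\le l\le q$. On the lifted stable
leaf of $\hat x_b$, at the points $\zeta_0,\dots,\zeta_q$, it agrees with an
element of $\mathcal V$ up to $O(e^{-\lambda Kn})$. Using $(*)$ and the linear
relation, we obtain the same bound at $\widehat{a_0b}$. Thus
$|Q(\chi\hat x)|\le e^{-(D+1)Ln}$ for $x\in\Omega_n$ and large $n$.

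For $x\in\Omega_n$, let $m_j$ be the largest modulus of a partial derivative of
$Q$ of order $j$ at $\chi(\hat x)$. These points lie in a bounded set, so
$\max_{j\le D}m_j\ge c$. Hence there is a least $j$ with
$m_j>e^{-(D+1-j)Ln}$, and $1\le j\le D$. Then $m_{j-1}\le e^{-Ln}m_j$. So some
partial derivative $Q'$ of order $j-1$ satisfies
\[
|Q'|\le e^{-Ln}|dQ'|,\qquad e^{-DLn}\le|dQ'|\le C
\]
at $\chi(\hat x)$. There are $O(n)$ possibilities for $Q'$ and the dyadic size of
$|dQ'|$. One of them occurs on a large subset $\Omega_n^1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:smooth}}
Apply Lemma \ref{lem:poly} with $L=11\Lambda$. Let $d_MP$ be the differential of
$P$ in the $M$ variable, and put
\[
\nabla P=dP-(\partial_\xi P)\,\vartheta=d_MP+(\partial_\xi P)\,\alpha .
\]
This form vanishes on $\widehat X$ and $\partial_\xi$, and agrees with $dP$ on
vectors tangent to lifted leaves. Each of $P$, $dP$ and $\nabla P$ is invariant
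under the local flow and uniformly Lipschitz in $\xi$. So, by $(*)$, exponential
bounds for them at the points $\hat y$ pass to the corresponding points of lifted
leaves. We use this whenever we apply \eqref{eq:prop}. Put
$\Omega^2_n=(\Omega^1_n)'$ and $\Omega^3_n=(\Omega^2_n)'$.

Applying \eqref{eq:prop} to $P$ on both lifted leaves gives
\begin{equation}\label{eq:nabla}
|\nabla P(\hat x)|=O(\mu_ne^{(2\Lambda-L)n}),\qquad
|\partial_\xi P(\hat x)|\asymp\mu_n\qquad(x\in\Omega_n^2).
\end{equation}
The second estimate follows from the first, because $|dP(\hat x)|\asymp\mu_n$.

\medskip\noindent
\emph{Smoothness of $\alpha$ on part of one leaf.}
Take $x\in\Omega^3_n$, define the sets $B_j$ using $\Omega_n^2$, and regard
functions on the lifted unstable leaf of $\hat x$ as functions on $W^u(z_0)$.
Apply \eqref{eq:prop}, with $\epsilon_n=\mu_n$, to the components of $dP$ in a
fixed chart. After composition with $g_{2n}$, their $C^k$ norms are $O(\mu_n)$.
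The image of $g_{3n}$ is the image under $g_{2n}$ of an exponentially small
neighbourhood of $z_{2n}$. So \eqref{eq:nabla} gives
$|\partial_\xi P|\ge c\mu_n$ on the image of $g_{3n}$. There we can define
\[
\beta=-\frac{d_MP}{\partial_\xi P},\qquad\text{so that}\qquad
\alpha-\beta=\frac{\nabla P}{\partial_\xi P}.
\]
The components of $\beta\circ g_{3n}$ are bounded in every $C^k$ norm. Hence
$\|\cA_{3n}\beta\|_k=O(e^{3\Lambda n})$ for every $k$. For $3n\le j\le4n$,
\eqref{eq:affine} and \eqref{eq:nabla} give
\begin{equation}\label{eq:close}
\sup_{B_j}|\cA_j\beta-\alpha|=O(e^{(6\Lambda-L)n})=o(1).
\end{equation}
In particular, $\cA_j\beta$ is bounded on $B_j$.

Fix a large $k$. By Lemma \ref{lem:zoom} with $q=3$, there is a rich $j=j(n)$
with $\|\cA_j\beta\|_{k+1}=O(1)$. Along a subsequence, $\sigma^jx\to x_*$ and
$\cA_j\beta$ converges in $C^k$. The sets $B_j$ are $J_n$-dense and $\alpha$ is
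continuous. So, by \eqref{eq:close}, the limit equals $\alpha$ on $U(x_*)$. Thus
$\alpha$, as a section of $T^*M$, is $C^k$ on a non-empty open subset of a strong
unstable leaf.

\medskip\noindent
\emph{Smoothness of $\alpha$ on $M$.}
The points with dense forward orbit form a dense union of weak stable leaves, so
one of them lies in this open subset. Let $x$ now be a coding of its orbit. By
\eqref{eq:alpha}, $\alpha$ is $C^k$ on $W^u(z_j)$ for all large $j$. Let $M_j$ be
its $C^k$ norm there. Apply \eqref{eq:zoomb} and Lemma \ref{lem:jet}, with
$B=U(\sigma^jx)$. Since $\lambda k>\Lambda$ and $\alpha$ is bounded, we obtain
$M_{j+J}\le\frac12M_j+C$ for a suitable $J$. So the $C^k$ norms of $\alpha$ on
local unstable leaves are bounded along a dense forward orbit. By the
Arzel\`a--Ascoli theorem, $\alpha$ is uniformly $C^{k-1}$ on all local unstable
leaves.

Since $k$ was arbitrary, $\alpha$ is uniformly $C^\infty$ along strong unstable
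leaves, and by \eqref{eq:alpha} also along weak unstable leaves. The whole
argument is symmetric under time reversal, so $\alpha$ is uniformly $C^\infty$
along strong stable leaves too. Journ\'e's lemma \cite{Journe} says that a
function which is uniformly $C^\infty$ along two transverse continuous
foliations, with uniformly $C^\infty$ leaves, is $C^\infty$. Hence $\alpha$ is
smooth.

\medskip\noindent
\emph{Closedness of $\alpha$.}
By \eqref{eq:alpha}, $d\alpha$ is invariant and $i_Xd\alpha=L_X\alpha-df=0$. We
now know that the components of $\nabla P$ are bounded in every $C^k$ norm, so
\eqref{eq:prop} applies to them. By \eqref{eq:nabla}, for $x\in\Omega^3_n$ their
derivatives at $\hat x$ along both lifted leaves are
$O(\mu_ne^{(4\Lambda-L)n})$. Let $v,w\in E^s\oplus E^u$ be unit vectors at
$\pi(x)$, with lifts $\hat v,\hat w\in\ker\vartheta$. Then
\[
(\partial_\xi P)\,d\alpha(v,w)=d(\nabla P)(\hat v,\hat w)
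=O(\mu_ne^{(4\Lambda-L)n}).
\]
So $|d\alpha(\pi x)|=O(e^{(4\Lambda-L)n})$. By invariance,
\[
|d\alpha(\pi\sigma^jx)|=O(e^{(10\Lambda-L)n})=o(1)
\qquad(x\in\Omega^3_n,\ 0\le j\le3n).
\]
Apply Lemma \ref{lem:rich} to $\Omega^3_n$. It shows that, for large $n$, any
given word occurs between positions $n$ and $3n$ in some element of $\Omega^3_n$.
By continuity, $d\alpha$ vanishes on $\pi(\Sigma)$, and hence on $M$. Thus
$f=\alpha(X)$ with $\alpha$ smooth and closed. \qed

\section{Optimality of the exponent}\label{sec:example}

The function in Theorem \ref{th:example} will be a devil's staircase whose
values are, with high probability, dyadic rationals of small denominator. We
then count returns to zero by the pigeonhole principle, as in the usual proof
that a centred random walk on $\Z$ is recurrent.

\begin{proof}[Proof of Theorem \ref{th:example}]
Here $h$ is the topological entropy and $N(T)=O(e^{hT}/T)$. Let $\mu$ be the
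Gibbs measure of $-hr$ on $\Sigma$; this potential has pressure zero \cite{PP}.
We may assume that $\epsilon$ is small. It is enough to prove the theorem with
$3\epsilon$ in place of $\epsilon$.

\medskip\noindent
\emph{Construction of $f$.}
Choose finitely many periodic orbits whose classes span the same subspace of
$H_1(M,\R)$ as the classes of all periodic orbits. Let $z_*$ be a periodic point
on none of them, in the interior of a rectangle $R_i\subset\R^d$. Choose a ball
$U\subset R_i$ around $z_*$, and $\tau>0$, so small that the flow box
$X^{[0,\tau]}U$ is embedded, misses the chosen orbits and the other rectangles,
and meets the orbit of $z_*$ in a single segment.

Let $\mathfrak m$ be the image under $\pi$ of the restriction of $\mu$ to
$\{x_0=i\}$. A ball of radius $\delta$ lies in a Bowen ball of time
$c\log(1/\delta)$. So the Gibbs property of the measure of maximal entropy gives
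$\mathfrak m(B(z,\delta))=O(\delta^c)$, and $\mathfrak m$ has finite $s$-energy
for some $s\in(0,1)$. The function $|z-z_0|^2-|z'-z_0|^2$ is affine in $z_0$,
with gradient of length $2|z-z'|$. Hence
\[
\int_U\big||z-z_0|^2-|z'-z_0|^2\big|^{-s}dz_0\le C|z-z'|^{-s}.
\]
So, for almost every $z_0\in U$, the distribution of $|z-z_0|^2$ under
$\mathfrak m$ has finite $s$-energy, and its distribution function $\Phi$ is
H\"older. The function $\zeta(z)=\Phi(|z-z_0|^2)$ is then H\"older, and it sends
$\mathfrak m$ to Lebesgue measure on an interval starting at $0$. Since
$\mathfrak m$ has full support in $R_i$, we can choose $c_0>0$, and then $z_0$
near $z_*$, so that $\{\zeta\le4c_0\}$ is a compact subset of $U$ and
$\zeta(z_*)<c_0$.

Let $\mathfrak c:[0,1]\to[0,1]$ be the Cantor function of the symmetric Cantor
set built by keeping two subintervals of relative length $\varrho$ at each step.
It is H\"older and has mean $1/2$. Its values lie in $2^{-k}\Z$ outside a set of
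measure $(2\varrho)^k$. We take $\varrho$ so small that
$2\varrho<2^{-2/\epsilon}$. Define
\[
g(t)=\begin{cases}1&0\le t\le1,\\ 1-2\mathfrak c(t-1)&1\le t\le2,\\
\mathfrak c(t/2-1)-1&2\le t\le4,\\ 0&t\ge4,\end{cases}
\]
so that $\int g=0$, and put $\psi=g(\zeta/c_0)$. Take a smooth function $\rho$ with
support in $(0,\tau)$ and integral $1$. Set $f(X^tz)=\rho(t)\psi(z)$ on the flow
box and $f=0$ elsewhere.

Then $f$ is H\"older. We have $F(x)=\psi(\pi x)$ when $x_0=i$ and $F(x)=0$
otherwise, so $\int F\,d\mu=0$. The integral of $f$ is $0$ over each of the chosen
orbits and $1$ over the orbit of $z_*$. Therefore $f$ is not an abelian
coboundary.

\medskip\noindent
\emph{Counting orbits with zero integral.}
Let $D_j$ be the set of $x$ such that $F$ is not constant on
$[x_{-j},\dots,x_j]$. For such $x$, the value $\zeta(\pi x)$ is exponentially
close to a fixed union of two Cantor sets as above. So $\mu(D_j)=O(e^{-cj})$. For
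large $J$ we can therefore find a set $A$ of positive measure, contained in one
cylinder $[x_{-J},\dots,x_J]$, such that $\sigma^jx\notin D_{J+|j|}$ for all
$x\in A$ and $j\in\Z$. Take $i_0$ to be the central symbol of this cylinder.

Suppose that $x,\sigma^lx\in A$ with $l>2J$, and let $w=x_0\cdots x_l$. The
periodic sequence defined by $w$ agrees with $x$ from position $-J$ to position
$l+J$. By the choice of $A$, it follows that $F(w)=F^l(x)$ exactly.

Let $n$ be large and choose $k$ with $2^k\asymp n^\epsilon$. With probability at
least $1/2$, both of the following hold.
\begin{itemize}
\item $F(\sigma^jx)\in2^{-k}\Z$ for all $0\le j<n$.
\item At least $\mu(A)n/2$ of the times $0\le j<n$ satisfy $\sigma^jx\in A$ and
$|F^j(x)|\le n^{1/2+\epsilon}$.
\end{itemize}
The first follows from $n(2\varrho)^k\to0$. The second follows from the ergodic
theorem, Chebyshev's inequality and the bound $\int(F^j)^2d\mu=O(j)$.

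At these times $F^j(x)$ takes $O(n^{1/2+2\epsilon})$ values. By the
Cauchy--Schwarz inequality, there are at least $cn^{3/2-2\epsilon}$ pairs $j<j'$
of such times with $F^j(x)=F^{j'}(x)$. Since $\mu$ is invariant,
\[
\sum_{l=1}^n\mu\big(A\cap\sigma^{-l}A\cap\{F^l=0\}\big)\ge cn^{1/2-2\epsilon}.
\]
The Gibbs property and the previous paragraph now give
\[
\sum_{w\in\cL,\ |w|\le n,\ F(w)=0}e^{-hr(w)}\ge cn^{1/2-2\epsilon}.
\]
If $N(T,\{0\})=O(T^{-1/2-3\epsilon}N(T))$, then
$Z(T,\{0\})=O(T^{-1/2-3\epsilon}e^{hT})$ by Lemma \ref{lem:orbits}. The last sum
would then be $O(n^{1/2-3\epsilon})$, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and
ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem{Bowen} R. Bowen, Symbolic dynamics for hyperbolic flows,
\emph{Amer. J. Math.} 95 (1973), 429--460.

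\bibitem{BR} R. Bowen and D. Ruelle, The ergodic theory of Axiom A flows,
\emph{Invent. Math.} 29 (1975), 181--202.

\bibitem{Cantrell} S. Cantrell, Quantitative spectral rigidity for negatively
curved manifolds and Outer Space, arXiv:2611.00285.

\bibitem{DMR} C. Dilsavor and J. Marshall Reber, A positive proportion Livshits
theorem, arXiv:2304.01372.

\bibitem{Dolgopyat} D. Dolgopyat, Prevalence of rapid mixing in hyperbolic
flows, \emph{Ergodic Theory Dynam. Systems} 18 (1998), 1097--1114.

\bibitem{DS} R. Dougall and R. Sharp, Anosov flows, growth rates on covers and
group extensions of subshifts, \emph{Invent. Math.} 223 (2021), 445--483.

\bibitem{Erdos} P. Erd\H{o}s, On a lemma of Littlewood and Offord,
\emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and its
Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{FH} T. Fisher and B. Hasselblatt, \emph{Hyperbolic Flows}, European
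Mathematical Society, 2019.

\bibitem{GRH} A. Gogolev and F. Rodriguez Hertz, Abelian Livshits theorems and
geometric applications, arXiv:2004.14431.

\bibitem{GK} L. Guth and N. H. Katz, Algebraic methods in discrete analogs of
the Kakeya problem, \emph{Adv. Math.} 225 (2010), 2828--2839.

\bibitem{HSW} W. Huss, E. Sava and W. Woess, Entropy sensitivity of languages
defined by infinite automata, via Markov chains with forbidden transitions,
arXiv:0911.0142.

\bibitem{Journe} J.-L. Journ\'e, A regularity lemma for functions of several
variables, \emph{Rev. Mat. Iberoamericana} 4 (1988), 187--193.

\bibitem{KK} A. Katok and A. Kononenko, Cocycles' stability for partially
hyperbolic systems, \emph{Math. Res. Lett.} 3 (1996), 191--210.

\bibitem{Kesten} H. Kesten, On the number of self-avoiding walks,
\emph{J. Math. Phys.} 4 (1963), 960--969.

\bibitem{Leclerc} G. Leclerc, Fourier decay of equilibrium states and the
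Fibonacci Hamiltonian, arXiv:2507.23731.

\bibitem{Liv} A. N. Liv\v{s}ic, Cohomology of dynamical systems,
\emph{Math. USSR Izv.} 6 (1972), 1278--1301.

\bibitem{LMM} R. de la Llave, J. M. Marco and R. Moriy\'on, Canonical
perturbation theory of Anosov systems and regularity results for the Liv\v{s}ic
cohomology equation, \emph{Ann. of Math.} 123 (1986), 537--611.

\bibitem{PP} W. Parry and M. Pollicott, Zeta functions and the periodic orbit
structure of hyperbolic dynamics, \emph{Ast\'erisque} 187--188 (1990).

\bibitem{PS} M. Pollicott and R. Sharp, Transitivity and an abelian Liv\v{s}ic
theorem for covers, arXiv:2512.03699.

\bibitem{Sharp93} R. Sharp, Closed orbits in homology classes for Anosov flows,
\emph{Ergodic Theory Dynam. Systems} 13 (1993), 387--408.

\bibitem{Sharp} R. Sharp, Abelian Liv\v{s}ic theorems for Anosov flows,
arXiv:2410.17104.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge
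University Press, 2006.

\bibitem{TZ} M. Tsujii and Z. Zhang, Smooth mixing Anosov flows in dimension
three are exponentially mixing, \emph{Ann. of Math.} 197 (2023), 65--158.

\bibitem{Yomdin} Y. Yomdin, Volume growth and entropy, \emph{Israel J. Math.} 57
(1987), 285--300.

\end{thebibliography}

\end{document}
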